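\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tm}{\widetilde m}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\OR}{\Omega_{\rm DM}/\Omega_{\rm B}}

\begin{document}

\begin{center}
{\Large\bf Spontaneous Mirror Parity Violation and the Ratio of\\[1mm]
Dark Matter to Matter from the Minimum of a Loop Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Mirror models relate dark matter to ordinary baryons, but they reproduce $\OR\simeq5.4$ by adjusting a parameter. We construct a mirror model in which this number is calculable and mirror parity is broken only spontaneously. Each world has two singlet neutrinos. Inflaton decay produces the heavier one in the visible world and the lighter one in the mirror world, in equal numbers. The ratio of the two baryon numbers is then a ratio of one-loop CP asymmetries. In a seesaw with $\mu$--$\tau$ reflection symmetry, every Yukawa coupling and phase cancels from it, leaving a function $F(r)$ of $r=M_2/M_1$. We prove that for $r>2.36$ this function has a unique minimum, $F=5.39$, and that it stays below $5.70$ for $5\le r\le10$. Including the uncertainty of the mirror nucleon mass, this range gives $\OR=5.0$--$5.7$, compared with the measured $5.36\pm0.07$. The same decay leaves the mirror world cold enough to satisfy the present limit on dark radiation. We bound the washout corrections, derive predictions for neutrino experiments, and estimate the properties of the resulting mirror neutron dark matter.
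\end{abstract}

\section{Introduction}

Weak interactions single out left-handed fermions, yet parity can remain an exact law if every known particle has a partner of the opposite handedness. Lee and Yang raised this possibility \cite{LY}, and it later took the form of a complete mirror copy of the standard model (SM) \cite{mirror}. The lightest mirror baryon is stable, and it weighs about $1\GeV$ for the same reason as the proton. It is therefore a dark matter candidate whose mass need not be put in by hand.

Cosmology sets a precise target for this idea. The Planck values $\Omega_{\rm DM}h^2=0.1200\pm0.0012$ and $\Omega_{\rm B}h^2=0.02237\pm0.00015$ \cite{Planck} give
\begin{equation}\label{obs}
\OR=5.36\pm0.07 .
\end{equation}
Unbroken mirror parity $P$ would make this ratio one. Cui, He, L\"u and Yin \cite{CHLY} generated both baryon asymmetries from one CP phase in the neutrino seesaw, and obtained
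\begin{equation}\label{old}
\OR\simeq(M_1'/M_1)^{1.1}\,(v'/v)^{2/9}.
\end{equation}
Here $M_1$ is the lightest singlet neutrino mass, $v$ is the Higgs vacuum expectation value (VEV), and primes denote mirror quantities. The ratio $M_1'/M_1$ is a soft $P$-breaking parameter, which they set to about five. Any other value of $\OR$ could have been fitted equally well.

In this work we keep their common origin of CP violation and replace the fitted number by a computed one. The Lagrangian respects $P$ exactly, so both worlds have the same singlet neutrinos $N_1$ and $N_2$. Inflation selects one of two mirror-related inflatons, which decays through $S\to N_2N_1'$. Ordinary matter then comes from the heavier neutrino, and dark matter from the mirror partner of the lighter one. For the seesaw of Sec.\,\ref{sec:NO} we find, at one loop,
\begin{equation}\label{main}
\frac{n_{\rm B}'}{n_{\rm B}}=F(r),\qquad \min_{r>2.36}F(r)=5.39,\qquad r=\frac{M_2}{M_1}.
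\end{equation}
The number $5.39$ is a property of the SM loop function and contains no input parameter. One continuous parameter, $r$, remains, but near the minimum it enters only at second order. Varying $r$ from 5 to 10 changes $F$ by less than $6\%$, whereas a factor of two in $M_1'/M_1$ changes (\ref{old}) by a factor of $2.1$.

The other mirror constructions known to us also fit the ratio. They use a washout parameter \cite{BB}, the mirror weak scale \cite{An,MO}, or order-one detunings of couplings \cite{Bodas}. In general two-sector leptogenesis the ratio depends on independent Yukawa matrices \cite{FRV}. The sharpest earlier results lie outside the mirror framework. Banerjee, Brzeminski and Hook \cite{BBH} obtain $2N/(27-3N)$ by relaxation, which is $5.33$ for $N=8$. Bai and Chen \cite{BC} obtain slightly less than $N-1$ from $\mathbb Z_N$ domain walls, and take $N=7$. In both cases an integer is selected to match (\ref{obs}). Eq.\,(\ref{main}) has no such integer, and on its hierarchical branch no choice of $r$ gives a smaller value. To our knowledge, neither this minimum nor its use for the dark matter abundance has been noted before.

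Sec.\,\ref{sec:2} defines the model and its parity violation. Sec.\,\ref{sec:3} derives (\ref{main}) and gives the seesaw realizations. Sec.\,\ref{sec:4} presents three samples, checks the dark radiation limit and bounds the corrections. Sec.\,\ref{sec:5} converts the number ratio into a density ratio and discusses the dark matter particle. We conclude in Sec.\,\ref{sec:6}.

\section{Mirror Parity and Its Spontaneous Breaking}\label{sec:2}

We first specify the fields and symmetries. We then describe two spontaneous violations of $P$. The one during inflation fixes the baryon numbers and temperatures. The one in the vacuum affects only the lightest fermions.

\subsection{Fields and Symmetries}

The gauge group is $G_{\rm SM}\otimes G_{\rm SM}'$. Each world has the SM fields, exactly two singlet neutrinos, and a real singlet scalar, $S$ or $S'$. Mirror parity exchanges primed and unprimed fields. In two-component notation,
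\begin{equation}\label{L}
-{\cal L}\supset\Big[Y_{\alpha i}L_\alpha\phi N_i+\tfrac12M_iN_iN_i+\kappa\,S N_2N_1'+{\rm h.c.}\Big]
+U(S)+\frac{S}{4\Lambda}G^a_{\mu\nu}\widetilde G^{a\mu\nu}+(P\text{ image}),
\end{equation}
where $\phi$ is the Higgs doublet and $G^a_{\mu\nu}$ is the gluon field strength. The potential $U$ is even, with mass $m_S>M_1+M_2$ at its minimum $S=0$.

The singlet couplings follow from four $\mathbb Z_2$ symmetries, each flipping the sign of one of $N_1,N_2,N_1',N_2'$. We take $S$ to be odd under those of $N_2$ and $N_1'$, so $S'$ is odd under those of $N_2'$ and $N_1$. The Majorana masses are then diagonal, and $SN_2N_1'$ is the only allowed Yukawa coupling of $S$. These symmetries are broken by the small couplings $Y$ and $1/\Lambda$.

We set the portals $|\phi|^2|\phi'|^2$ and $B_{\mu\nu}B'^{\mu\nu}$ to zero. This is technically natural, because the two worlds decouple when $\kappa$ and the parameter $\beta$ of Sec.\,\ref{sec:vac} vanish.

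\subsection{Parity Violation during Inflation}

A symmetric potential $U(S)+U(S')$ generically gives an asymmetric history, as shown in Refs.\,\cite{BV,CR}. One field reaches its minimum first, while the other continues to inflate the universe. If $m_S>3H/2$, the energy of the first field is diluted by $e^{-3\Delta N}$ over the remaining $\Delta N$ $e$-folds. We call the last inflaton $S$, and the world whose gluons it couples to the visible one. After inflation the universe contains an $S$ condensate and no $S'$.

The dominant decay is into gluons, with width $m_S^3/(8\pi\Lambda^2)$, and it heats only the visible world. The channel $S\to N_2N_1'$ has a small branching fraction $\Br$, and it is the only source of mirror particles. Each such decay gives one $N_2$ and one $N_1'$, so
\begin{equation}\label{equal}
{\cal N}(N_2)={\cal N}(N_1')
\end{equation}
for the total numbers produced in a comoving volume. This holds for all $\kappa$, $m_S$ and $\Lambda$. The assignment of $N_2$ to the hot world is a discrete input of (\ref{L}). The opposite assignment would invert the ratio (\ref{main}).

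\subsection{Parity Violation in the Vacuum}\label{sec:vac}

An exact copy of atomic matter is dissipative and is disfavored as the whole of the dark matter \cite{RC}. Following the idea of Ref.\,\cite{Bodas}, we let the light fermion masses differ between the worlds. To do so spontaneously, we use a heavy $P$-odd singlet $\chi$, as in Ref.\,\cite{CHLY}, and a mirror pair of TeV-scale singlets $\sigma,\sigma'$:
\begin{equation}
V=\tfrac14\lambda_\chi(\chi^2-v_\chi^2)^2+\tfrac12m_\sigma^2(\sigma^2+\sigma'^2)-\beta\chi(\sigma-\sigma').
\end{equation}
For small $\beta$ the minimum has $\langle\sigma\rangle=-\langle\sigma'\rangle=w\equiv\beta v_\chi/m_\sigma^2$. We take the first-generation Yukawa couplings to be $y_f+\sigma/\Lambda_f$ for $f=u,d,e$, together with their $P$ images. The effective couplings are then $y_f+w/\Lambda_f$ in the visible world and $y_f-w/\Lambda_f$ in the mirror world.

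For $\beta=0$, the reflection $\chi\to-\chi$ is a separate symmetry. It is therefore natural to omit other couplings odd in $\chi$. We also omit $\sigma|\phi|^2$, which is protected by an approximate shift symmetry of $\sigma$. The two worlds then share the weak scale $v\simeq174\GeV$, the heavy quark masses, the QCD scale and the whole seesaw sector. We assume that $\chi$ settles before the observable part of inflation, so no domain walls remain and no soft bias term is needed.

\section{Ratio of the Two Baryon Numbers from Leptogenesis}\label{sec:3}

We now reduce $n_{\rm B}'/n_{\rm B}$ to a loop function, locate the minimum of that function, and give two seesaw realizations.

\subsection{Ratio of the CP Asymmetries}

We take the reheating temperature far below $M_1$, so that leptogenesis \cite{FY} is non-thermal \cite{LS}. The singlet neutrinos decay promptly, and washout is negligible (Sec.\,\ref{sec:corr}). Let $h=Y^\dagger Y$. For non-degenerate masses, the CP asymmetries summed over lepton flavors are \cite{CRV}
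\begin{equation}\label{eps}
\epsilon_i=\frac{{\rm Im}(h_{ij}^2)}{8\pi h_{ii}}\,g\!\left(\frac{M_j^2}{M_i^2}\right)\quad(j\ne i),\qquad
g(x)=\sqrt x\left[\frac1{1-x}+1-(1+x)\ln\frac{1+x}{x}\right].
\end{equation}
Mirror parity gives $|\epsilon_i'|=|\epsilon_i|$. Sphalerons convert a fraction $c$ of $B-L$ into baryon number, and $c'=c$ to good accuracy. With (\ref{equal}) we obtain
\begin{equation}\label{ratio0}
\frac{n_{\rm B}'}{n_{\rm B}}=\left|\frac{\epsilon_1}{\epsilon_2}\right| .
\end{equation}
This is a ratio of two conserved charges in the same volume. It does not depend on the temperatures of the two worlds or on later entropy production. The relative sign is immaterial, since mirror antibaryons serve equally well as dark matter.

Put $u=r^{-2}$. Direct substitution gives $g(r^2)=-a(u)/r$ and $g(r^{-2})=-b(u)/r$, where
\begin{align}
a(u)&=\frac{(1+u)\ln(1+u)-u}{u^2}+\frac1{1-u}
=\sum_{k\ge0}\left[1+\frac{(-1)^k}{(k+1)(k+2)}\right]u^k,\label{a}\\
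b(u)&=(1+u)\ln\Big(1+\frac1u\Big)-1-\frac1{1-u}.\label{b}
\end{align}
Because $h$ is Hermitian, ${\rm Im}(h_{21}^2)=-{\rm Im}(h_{12}^2)$, and the CP-violating invariant cancels in (\ref{ratio0}). We define
\begin{equation}
\tm_{ij}=\frac{v^2h_{ij}}{\sqrt{M_iM_j}},\qquad \tm_i=\tm_{ii},
\end{equation}
so that $h_{22}/h_{11}=r\,\tm_2/\tm_1$. The result is
\begin{equation}\label{ratio}
\frac{n_{\rm B}'}{n_{\rm B}}=\frac{\tm_2}{\tm_1}\,|F(r)|,\qquad F(r)=r\,\frac{a(r^{-2})}{b(r^{-2})}.
\end{equation}
All dependence on the Yukawa matrix lies in $\tm_2/\tm_1$. Sec.\,\ref{sec:seesaw} shows how this factor becomes one.

\subsection{Minimum of the Loop Function}\label{sec:min}

The origin of the number is visible at large $r$, where $a\to3/2$ and $b\to2\ln r-2$:
\begin{equation}
F(r)\simeq\frac{3r}{4(\ln r-1)} .
\end{equation}
This expression has the minimum $3e^2/4\simeq5.5$ at $r=e^2$. We now treat the exact function.

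Let $L=\ln(1+1/u)$. Since $L<1/u$, we have $db/du=L-1/u-(1-u)^{-2}<0$. Thus $b$ falls monotonically from $+\infty$ to $-\infty$ on $0<u<1$, and it has one zero $u_0$. From $b(1/5)=\frac65\ln6-\frac94<0$ we get $u_0<1/5$. Its value is $u_0\simeq0.180$, or $r_0\simeq2.36$. We call $r>r_0$, where $b>0$, the hierarchical branch.

On this branch $\ln F$ is a strictly convex function of $t=\ln r$. To prove this, write $\ln F=t+\ln a-\ln b$ with $u=e^{-2t}$. All coefficients in (\ref{a}) are positive, so $a$ is a positive sum of exponentials in $t$, and $\ln a$ is convex. It remains to show that $b\,b_{tt}<b_t^2$. Differentiation gives
\begin{equation}
b_t=2\left[1-uL+\frac{u}{(1-u)^2}\right],\qquad
b_{tt}=4u\left[L-\frac1{1+u}-\frac{1+u}{(1-u)^3}\right].
\end{equation}
The product $uL$ increases with $u$, so $uL<\frac15\ln6<0.36$ for $u<1/5$. Hence
\begin{equation}
b_t^2>4(0.64)^2>1.6 .
\end{equation}
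We also have $0<b<L-1$ and $b_{tt}<4u(L-1)$. Using $u=(1+u)e^{-L}$, and $(L-1)^2e^{-L}\le4e^{-3}$ for $L\ge1$, we find
\begin{equation}
b\,b_{tt}<4(1+u)(L-1)^2e^{-L}<\tfrac{96}{5}e^{-3}<1 .
\end{equation}
The last two inequalities establish strict convexity. Since $F\to\infty$ at both ends of the branch, it has exactly one minimum $F_*=F(r_*)$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
\hline\hline
$r$ & $a$ & $b$ & $F$\\ \hline
3 & 1.607446 & 0.433428 & 11.126\\
4 & 1.556564 & 0.943623 & 6.598\\
5 & 1.535130 & 1.346754 & 5.699\\
6 & 1.524005 & 1.682650 & 5.434\\
6.7 & 1.519112 & 1.888699 & 5.3889\\
6.8 & 1.518538 & 1.916511 & 5.3879\\
6.9 & 1.517990 & 1.943951 & 5.3881\\
7 & 1.517466 & 1.971027 & 5.389\\
8 & 1.513289 & 2.223739 & 5.444\\
10 & 1.508443 & 2.651171 & 5.690\\
15 & 1.503725 & 3.440162 & 6.557\\
\hline\hline
\end{tabular}
\caption{Values of the closed expressions (\ref{a}), (\ref{b}) and (\ref{ratio}).}\label{T1}
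\end{table}

Table\,\ref{T1} shows that $F(6.7)>F(6.8)<F(6.9)$, so $6.7<r_*<6.9$. A convex function lies above the extension of each of its chords. Extending the two chords that meet at $r=6.8$ gives
\begin{equation}\label{Fstar}
5.386<F_*<5.388 .
\end{equation}
On any interval, a convex function is also bounded above by the larger of its endpoint values. Therefore
\begin{equation}\label{plateau}
F_*\le F<5.70\quad(5\le r\le10),\qquad F_*\le F<6.60\quad(4\le r\le15).
\end{equation}
The lower bound does not apply for $1<r<r_0$. There $F$ is negative, tending to $-1$ as $r\to1$ and to $-\infty$ as $r\to r_0$.

\subsection{Seesaw Realizations with Equal Effective Masses}\label{sec:seesaw}

With two singlet neutrinos, one light neutrino is massless. Call the other masses $m_a<m_b$, and put $m_\pm=(m_b\pm m_a)/2$. In the Casas--Ibarra form \cite{CI}, $\tm=O^\dagger\,{\rm diag}(m_a,m_b)\,O$, where $O$ is a rotation by a complex angle $\theta+i\eta$. Multiplying out gives
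\begin{equation}\label{CI}
\tm_{1,2}=m_+\cosh2\eta\mp m_-\cos2\theta,\qquad
\tm_{12}=m_-\sin2\theta-i\,m_+\sinh2\eta .
\end{equation}
Thus $\tm_1=\tm_2$ if $\cos2\theta=0$, and the equality holds approximately for any $\theta$ if $m_-\ll m_+$.

\subsubsection{Normal Ordering with $\mu$--$\tau$ Reflection}\label{sec:NO}

The $\mu$--$\tau$ reflection \cite{HS} combines CP with the exchange $X$ of the $\mu$ and $\tau$ doublets. We use the version that also exchanges the two singlets \cite{NXZ}. Before canonical normalization, the singlets then have a common Majorana mass $M_0$, and their Yukawa vectors obey
\begin{equation}\label{refl}
\lambda_2=X\lambda_1^* .
\end{equation}

We break the reflection softly in the singlet sector, in the same way in both worlds. Add two Dirac singlets with
\begin{equation}
-{\cal L}\supset\sum_i\Psi_i^c\,(M_\Psi\Psi_i+\mu_iN_i)+{\rm h.c.},\qquad|\mu_1|>|\mu_2| .
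\end{equation}
A $U(1)$ symmetry of the $\Psi$ fields, broken only by $\mu_i$, forbids other couplings. For $M_\Psi\gg M_0$, the equation of motion of $\Psi_i^c$ sets $\Psi_i=-\mu_iN_i/M_\Psi$. This multiplies the kinetic term of $N_i$ by $Z_i=1+|\mu_i/M_\Psi|^2$. The canonical parameters are
\begin{equation}
M_i=\frac{M_0}{Z_i},\qquad Y_{\alpha i}=\frac{(\lambda_i)_\alpha}{\sqrt{Z_i}},\qquad r=\frac{Z_1}{Z_2}.
\end{equation}
The factors $Z_i$ cancel in $\tm_{ij}=v^2\lambda_i^\dagger\lambda_j/M_0$. Eq.\,(\ref{refl}) gives $|\lambda_1|=|\lambda_2|$, and hence $\tm_1=\tm_2$. Inserting this in (\ref{ratio}) proves (\ref{main}) for every $\lambda_1$ with ${\rm Im}(h_{12}^2)\neq0$.

It remains to show that this seesaw fits the oscillation data with nonzero CP asymmetry. Choose orthonormal vectors $e_2,e_3$ with $Xe_k^*=e_k$, and set
\begin{gather}
\lambda_{1,2}=\sqrt{\frac{M_0}{2v^2}}\,(p\pm iq),\\
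p=\sqrt{m_3}\,e_3\cosh\eta+\sqrt{m_2}\,e_2\sinh\eta,\qquad
q=\sqrt{m_3}\,e_3\sinh\eta+\sqrt{m_2}\,e_2\cosh\eta .\nonumber
\end{gather}
These vectors satisfy (\ref{refl}). The light mass matrix is independent of $Z_i$ and of $\eta$:
\begin{equation}\label{mnu}
M_\nu=pp^T-qq^T=m_3\,e_3e_3^T-m_2\,e_2e_2^T .
\end{equation}
It has the usual consequences of the reflection, $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, while $\theta_{12}$ and $\theta_{13}$ are free \cite{HS}. The choice $\theta_{23}=45^\circ$, $\delta=-90^\circ$ lies within the $3\sigma$ ranges of Ref.\,\cite{NuFit}, from which we take $m_2=8.65$\,meV and $m_3=50.1$\,meV. The relative sign in (\ref{mnu}) fixes the double beta decay mass,
\begin{equation}
m_{\beta\beta}=|m_2s_{12}^2c_{13}^2-m_3s_{13}^2|\simeq1.5\,{\rm meV}.
\end{equation}
The inner products of $\lambda_{1,2}$ reproduce (\ref{CI}) with $\theta=\pi/4$. Eq.\,(\ref{eps}) then gives
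\begin{equation}\label{eps1}
|\epsilon_1|=\frac{a(u)\,M_1(m_3-m_2)}{8\pi v^2}\,|\tanh2\eta|,\qquad|\epsilon_2|=\frac{|\epsilon_1|}{F(r)} .
\end{equation}

\subsubsection{Inverted Ordering with Arbitrary Yukawa Couplings}

For inverted ordering, $m_-/m_+\simeq0.0076$. Eq.\,(\ref{CI}) implies
\begin{equation}
\frac{m_a}{m_b}\le\frac{\tm_2}{\tm_1}\le\frac{m_b}{m_a}\simeq1.015
\end{equation}
for all $\theta$ and $\eta$. So $|\epsilon_1/\epsilon_2|=|F(r)|$ holds to $1.5\%$ without any flavor symmetry. However, the asymmetries are about 55 times smaller than (\ref{eps1}), which calls for a higher reheating temperature. The washout bound below is then too weak to be useful. For this ordering we have established the relation between the CP asymmetries, but not the same accuracy for the final baryon numbers. The rest of the paper uses normal ordering.

\section{Numerical Samples and Cosmological Constraints}\label{sec:4}

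This section checks that the observed baryon asymmetry and a cold mirror world can be obtained together. It then examines the effects neglected in (\ref{ratio0}).

\subsection{Baryon Asymmetry and Dark Radiation}

Let $\Gamma_S$ be the total inflaton width and $M_P$ the reduced Planck mass. Define $T_\Gamma$ by $(\pi^2g_*/30)T_\Gamma^4=3\Gamma_S^2M_P^2$, with $g_*=106.75$. The standard solution for a decaying condensate \cite{KT} gives $0.70\,T_\Gamma/m_S$ inflatons per unit of final entropy. Hence
\begin{equation}\label{YB}
\frac{n_{\rm B}}{s}=0.70\,c\,|\epsilon_2|\,\Br\,\frac{T_\Gamma}{m_S},\qquad c\simeq0.343 .
\end{equation}
Two-body kinematics fixes the fraction $f$ of the energy that enters the mirror world, and with it the temperature ratio:
\begin{equation}
f=\Br\,\frac{m_S^2+M_1^2-M_2^2}{2m_S^2},\qquad
\left(\frac{T'}{T}\right)^4=\frac f{1-f}.
\end{equation}
If both worlds had the same thermal history, the mirror radiation would contribute
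\begin{equation}
\Delta N_{\rm eff}=\left[3.044+\tfrac87\left(\tfrac{11}4\right)^{4/3}\right]\left(\frac{T'}T\right)^4=7.45\left(\frac{T'}T\right)^4 .
\end{equation}
Heavier mirror electrons lower the coefficient to $7.0$, so we keep $7.45$ as an upper value.

Table\,\ref{T2} gives three samples. They share
\begin{equation}
m_S=3\times10^{13}\GeV,\quad M_2=2.1\times10^{13}\GeV,\quad T_\Gamma=10^{10}\GeV,\quad\tanh2\eta=0.8 .
\end{equation}
This corresponds to $\Gamma_S\simeq140\GeV$, $\Lambda\simeq2.8\times10^{18}\GeV$, $\kappa\sim5\times10^{-6}$ and $h_{22}\simeq0.034$. In each sample, $\Br$ is fixed by $n_{\rm B}/s=8.7\times10^{-11}$. The singlet neutrino widths exceed $10^8\GeV$, so their decays are indeed prompt.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c||c|c|c|c||c}
\hline\hline
Sample & $r$ & $M_1$ (GeV) & $|\epsilon_2|$ & $\Br$ & $T'/T$ & $\Delta N_{\rm eff}$ & $n_{\rm B}'/n_{\rm B}$\\ \hline
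A & 5 & $4.2\times10^{12}$ & $4.9\times10^{-5}$ & 0.022 & 0.28 & 0.044 & 5.70\\
B & 7 & $3.0\times10^{12}$ & $3.7\times10^{-5}$ & 0.030 & 0.30 & 0.058 & 5.39\\
C & 10 & $2.1\times10^{12}$ & $2.4\times10^{-5}$ & 0.045 & 0.33 & 0.087 & 5.69\\
\hline\hline
\end{tabular}
\caption{Three samples. The last column depends only on $r$.}\label{T2}
\end{table}

All three samples satisfy the current limit $\Delta N_{\rm eff}<0.107$ at $95\%$\,C.L.\ \cite{GH}. For comparison, the ratio $T'/T\simeq1/2$ used in Ref.\,\cite{CHLY} gives $\Delta N_{\rm eff}\simeq0.4$.

\subsection{Corrections to the Ratio}\label{sec:corr}

We work with Boltzmann equations and make the usual assumption that the decay products thermalize promptly. Let $\tau=\Gamma_St$, where $t$ now denotes the time since the oscillations began. Non-negative pressure implies $H\le2/(3t)$. Radiation redshifts faster than the condensate, so it carries at most a fraction $1-e^{-\tau}$ of the energy. Therefore
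\begin{equation}\label{Tb}
\left(\frac T{T_\Gamma}\right)^4\le\frac{4(1-e^{-\tau})}{9\tau^2}.
\end{equation}
Washout matters mainly in the visible world, which is the hotter one.

\paragraph{Scatterings with $\Delta L=2$.}
Their rate is \cite{BDP}
\begin{equation}
\Gamma_W=C\,w_0\,\Gamma_S\left(\frac T{T_\Gamma}\right)^3,\qquad
w_0=0.186\,\frac{T_\Gamma}{10^{10}\GeV}\,\frac{\sum m_i^2}{{\rm eV}^2}=4.8\times10^{-4},
\end{equation}
where $C$ is a factor of order one that accounts for spectator processes. The rate depends on flavor, and individual flavor asymmetries can exceed their sum. We must therefore use the full flavor matrix \cite{BDJM},
\begin{equation}
\epsilon^{(2)}_{\alpha\beta}=\frac1{16\pi i\,h_{22}}\left\{Y_{\alpha1}Y^*_{\beta2}\left[h_{21}\,g(u)+\frac{h_{12}}{1-u}\right]-{\rm h.c.}\right\}.
\end{equation}
The triangle inequality bounds its trace norm by $R_f|\epsilon_2|$, where
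\begin{equation}
R_f=\frac{\sqrt{\tm_1\tm_2}\,|\tm_{12}|}{|{\rm Im}\,\tm_{12}^2|}\left[1+\frac r{(1-u)\,b}\right].
\end{equation}
All three samples have $R_f<6.6$. Flavor decoherence cannot increase the trace norm, and a fraction $1-e^{-\tau}$ of the asymmetry exists at time $\tau$. To first order in $w_0$, Eq.\,(\ref{Tb}) gives
\begin{equation}\label{wash}
\frac{|\delta n_{\rm B}|}{n_{\rm B}}\le CR_fw_0\left(\frac23\right)^{3/2}\int_0^\infty\frac{1-e^{-\tau}}{\tau^{3/2}}\,d\tau
=1.93\,CR_fw_0\simeq0.006\,C .
\end{equation}

\paragraph{Inverse decays and thermal production.}
Let $z=M_1/T$ and $\zeta=M_1/T_\Gamma$, so that $\zeta\ge210$. The decay parameter is $K=\tm_1/(1.08\,{\rm meV})\simeq45$. Eq.\,(\ref{Tb}) implies $z\ge\zeta(9\tau/4)^{1/4}$. Thus $z<20$ occurs only for $\tau<4\times10^{-5}$, when almost no inflatons have decayed. The inverse decay rate is $\frac14K\zeta^2\Gamma_S\,z^2K_1(z)$, where $K_1$ is the Bessel function \cite{BDP}. Its integral over all later times is at most
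\begin{equation}
\frac{4K}{9\zeta^2}\int_{20}^\infty z^5K_1(z)\,dz\simeq10^{-6}.
\end{equation}
The visible bath also produces $N_1$, at a rate per volume $K\zeta^2\Gamma_SM_1^3K_1(z)/(\pi^2z)$. This happens at early times, when $(T/T_\Gamma)^4=4/(15\tau)$ and $n_S=4M_P^2/(3m_St^2)$. Integration gives $7\times10^2\,K(m_S/M_1)\zeta^{-6}<10^{-8}$ particles per inflaton. This is negligible beside $\Br/F>10^{-3}$.

\paragraph{Sphaleron conversion.}
The conversion factor is $c=4(77+27y)/(869+333y)$, where $y$ is the squared ratio of the Higgs VEV (normalized to $246\GeV$ in vacuum) to the temperature at freeze-out \cite{LaS}. Near freeze-out the sphaleron rate varies as $\exp(0.83\,T/{\rm GeV})$ \cite{DRT}. At equal temperature the mirror world sees a Hubble rate about ten times larger, so its sphalerons freeze out about $3\GeV$ earlier. This lowers $y$ from about $1.6$ to $1.45$, and gives $c'/c-1\simeq0.2\%$.

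\paragraph{Higher orders.}
The heavy $\Psi$ states give corrections of order $M_0^2/M_\Psi^2$, which are negligible for $M_\Psi\gtrsim10^{16}\GeV$. Neutrino Yukawa loops violate (\ref{equal}) and $\tm_1=\tm_2$ at order $h_{22}/16\pi^2\simeq2\times10^{-4}$, up to logarithms. We have not computed the two-loop gauge and top corrections to (\ref{eps}). Power counting suggests that they are at most a few percent, and they are probably the main uncertainty in (\ref{main}).

\section{Mass and Properties of the Mirror Dark Matter}\label{sec:5}

We first convert (\ref{main}) into a density ratio. We then examine whether the mirror baryons behave as cold dark matter. The second part consists of estimates, and the results of Sec.\,\ref{sec:3} do not depend on it.

\subsection{Density Ratio and a Mass Limit}

Let the mirror $u$ and $d$ quarks have $\xi$ times the ordinary masses, with $0<\xi\le1$. The heavy quarks and the QCD scale are common to both worlds. The mirror nucleon mass $m_{N'}$ therefore lies between the physical value, $940\MeV$, and the two-flavor chiral limit, which is about $870\MeV$ \cite{Hof}. Ordinary primordial matter has a mean mass per baryon $\bar m=937\MeV$. Thus
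\begin{equation}\label{Om}
\frac{\Omega_{\rm DM}}{\Omega_{\rm B}}=F(r)\,\frac{m_{N'}}{\bar m},\qquad0.93\lesssim\frac{m_{N'}}{\bar m}\lesssim1.00 .
\end{equation}
Combining this with (\ref{plateau}) gives
\begin{equation}\label{final}
5.0\lesssim\OR\lesssim5.7\qquad(5\le r\le10,\ \ 0<\xi\le1).
\end{equation}
This range is independent of the inflaton parameters, the overall seesaw scale and the size of the CP violation, provided washout is small. It contains the measurement (\ref{obs}).

Conversely, (\ref{obs}) and (\ref{Fstar}) limit the dark matter mass per mirror baryon on the whole hierarchical branch:
\begin{equation}\label{mass}
m_{N'}\le\frac{\bar m}{F_*}\,\frac{\Omega_{\rm DM}}{\Omega_{\rm B}}=0.93\pm0.01\GeV .
\end{equation}
The error shown is experimental. The limit agrees with the nucleon mass to one percent, although no hadronic quantity entered $F_*$.

\subsection{Composition and Self-Interactions}

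Consider $\xi\simeq0.1$ and $m_{e'}\gtrsim100\MeV$. In the construction of Sec.\,\ref{sec:vac}, this needs cancellations of about ten percent in the mirror quark couplings and one percent in the electron coupling. It gives $m_{N'}\simeq0.88$--$0.90\GeV$, so that (\ref{final}) narrows to about $5.1$--$5.5$.

The QCD and QED parts of the nucleon mass splitting \cite{BMW} give $m_{p'}-m_{n'}\simeq(1.0-2.5\,\xi)\MeV>0$, so the mirror neutron is stable. The charged mirror pion weighs about $55\MeV$ and is the lightest charged mirror particle. The charged mirror leptons decay into it.

Mirror protons are removed by $p'\pi'^-\to n'\gamma'$, with $\sigma v\simeq\alpha g_A^2/f_\pi^2\simeq1.4\GeV^{-2}$. This reaction freezes out at $T'\simeq1\MeV$, where $H\simeq4\times10^{-24}\GeV$ and $n_{\rm B}'\simeq5\times10^{-17}\GeV^3$. The remaining proton fraction is
\begin{equation}
\frac{n_{p'}}{n_{\rm B}'}\sim\frac H{n_{\rm B}'\,\sigma v}\sim10^{-7}.
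\end{equation}
Deuterons bound by up to $10\MeV$ survive only below $T'\sim0.4\MeV$, after the protons are gone. We therefore expect the dark matter to consist of free mirror neutrons.

Their low-energy cross section is $\sigma=2\pi a_{nn}^2$, where $a_{nn}$ is the singlet scattering length. The Bullet Cluster limit $\sigma/m\lesssim1\,{\rm cm^2/g}$ \cite{Bullet} requires $|a_{nn}|\lesssim5$\,fm. The physical value, about $-19$\,fm, fails this test, which is the reason for taking small $\xi$. Chiral effective theory gives a singlet scattering length of $-4.1\pm1.6$\,fm in the chiral limit \cite{EMG}, and the central value corresponds to $0.7\,{\rm cm^2/g}$. This suggests that the limit can be met. It does not establish it, because the scattering length at small quark mass is not yet known accurately.

\section{Conclusions}\label{sec:6}

We have constructed a mirror model in which the ratio of mirror to visible baryon numbers is calculable, with no explicit breaking of mirror parity. The decay $S\to N_2N_1'$ makes this ratio equal to $|\epsilon_1/\epsilon_2|$. A $\mu$--$\tau$ reflection that is broken only in the singlet kinetic terms then removes all Yukawa couplings from it. We proved in Sec.\,\ref{sec:min} that the remaining function $F(r)$ has the unique minimum $5.39$ on the hierarchical branch, and varies by less than $6\%$ for $5\le r\le10$. The fitted factor in (\ref{old}) is thus replaced by the range (\ref{final}), which contains the observed value.

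The samples of Sec.\,\ref{sec:4} reproduce the baryon asymmetry and satisfy the dark radiation limit. Their washout corrections are bounded at about the percent level. The model predicts a massless lightest neutrino, $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, together with $m_{\beta\beta}\simeq1.5$\,meV for normal ordering. It also predicts the mass limit (\ref{mass}).

The selection rule for $S$ and the reflection symmetry are assumptions of the model, and the value of $r$ is not derived. Two calculations remain open. The two-loop correction to $\epsilon_1/\epsilon_2$ would bring the prediction to the precision of the data. A determination of the neutron scattering length at small quark mass would decide whether the low-energy realization of Sec.\,\ref{sec:5} meets the self-interaction limit.

\end{document}
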